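\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}[1]{\par\medskip\noindent\hspace{2em}{\itshape #1: }}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Beam Selection Versus Antenna Selection\\ in Spatially Correlated Rician Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare beam selection through a Butler matrix with antenna selection at a base station with $M$ array antennas. Beam selection is known to give the stochastically larger gain in Rician channels whose scattered components are independent across antennas. We extend this comparison to spatially correlated scattering. Suppose that the spatial spectrum is bounded away from zero, and is bounded above near the line-of-sight direction. Then, once $M$ is large enough, beam selection has the smaller outage probability simultaneously at all signal-to-noise ratios and all $K$-factors. We show by counterexamples that none of these three conditions can be dropped. For an arbitrary spectrum and almost every user direction, the comparison can fail only at outage probabilities that decay faster than exponentially in $M$.
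\end{abstract}

\section{Introduction}

A base station with many antennas and a single RF chain can connect that chain to its strongest antenna. Alternatively, it can pass the antenna signals through a Butler matrix \cite{but61} and connect the chain to the strongest beam. The two schemes, \textit{antenna selection} and \textit{beam selection}, need the same amount of feedback, so it is natural to ask which gives the higher signal-to-noise ratio (SNR).

Bai, Ghassemzadeh, Miller, and Tarokh \cite{bai11} answered this question for Rician channels with independent and identically distributed (i.i.d.) scattered components. In that model the beam selection gain is stochastically larger for every $K$-factor and user direction. Their proof writes both outage probabilities as products and uses the log-concavity of the noncentral chi-square distribution function in the noncentrality parameter, a property also found by Finner and Roters \cite{fin97}. Related majorization results for exchangeable or i.i.d.\ noise appear in \cite{mar74,pin14}.

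Scattering at a base station is usually correlated across antennas, and then neither outage probability is a product. Analysis, simulation, and measurement have shown an advantage for beam selection in particular correlated environments \cite{mol04,choi04,grau06}. It is also known that Fourier beams asymptotically diagonalize the covariance of a long array \cite{gray06,adh12}, and that they are locally optimal for an $\ell^4$ sparsity measure in line-of-sight (LOS) channels \cite{tan21}. These facts do not order the two gain distributions. Indeed, at high SNR the ratio of the two outage probabilities tends to one, and even its first-order correction vanishes. To our knowledge, the stochastic order has not been established for general correlated channels.

In this paper, we prove it for every spatial spectrum that is bounded away from zero and is bounded near the LOS direction, provided that $M\geq M_0$. No smoothness or weak correlation is assumed. The inequality has no error term, and $M_0$ depends on neither the SNR nor the $K$-factor. We then show that the unrestricted statement is false. It fails for some spectrum at every $M\geq2$, and it can fail for infinitely many $M$ if the spectrum has a single zero or is unbounded near the LOS direction. Finally, for an arbitrary spectrum and almost every direction, we show that any failure is confined to superexponentially small outage probabilities.

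Section \ref{sec:model} describes the system model. Section \ref{sec:gain} develops the estimates we need and treats correlated Rayleigh fading. Section \ref{sec:versus} contains the main theorem and the counterexamples. Section \ref{sec:asym} deals with arbitrary spectra, and Section \ref{sec:concl} concludes the paper. All lemmas and theorems other than the main theorem are proved in the Appendix.

\section{The System Model}
\label{sec:model}

The base station has $M\geq2$ antennas on a line with spacing $d$, the remote unit has one antenna, and the carrier wavelength is $\lambda_c$. A plane wave from azimuth $\theta$ has spatial frequency $\omega=2\pi(d/\lambda_c)\sin\theta$ and array response
\[
v(\omega)=[e^{-j\omega},e^{-j2\omega},\ldots,e^{-jM\omega}]^T .
\]
Frequencies and their distances are taken modulo $2\pi$, and integrals over frequency are with respect to $d\omega/2\pi$. The Butler matrix $B$ is the unitary matrix with rows $v(\omega_m)^*/\sqrt M$, where $\omega_m=2\pi(m-\frac12)/M$ for $m=1,\ldots,M$.

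Let $\omega_0$ be the frequency of the LOS path and $K\geq0$ the Rician factor. The channel vector is
\[
h=\sqrt{\frac K{K+1}}\,v(\omega_0)+\sqrt{\frac1{K+1}}\,g,\qquad g\sim\CN(0,R),
\]
where
\[
R=R[f]\triangleq\int v(\omega)v(\omega)^*f(\omega).
\]
The \textit{spatial spectrum} $f\geq0$ satisfies $\int f=1$ and does not depend on $M$. Thus $R$ is a positive definite Toeplitz matrix with unit diagonal. The model of \cite{bai11} is the \textit{white} case $f=1$ almost everywhere.

The beam selection gain is $\Gamma_{(M)}=\|Bh\|_\infty^2$ and the antenna selection gain is $H_{(M)}=\|h\|_\infty^2$. For any mean $\mu$ and covariance $R$, put
\[
P(\mu,R,x)\triangleq\Pr\{\|\mu+g\|_\infty^2\leq x\},\qquad g\sim\CN(0,R).
\]
With $\mu=\sqrt K\,v(\omega_0)$ and $\hat R=BRB^*$, define
\[
F_K(x)\triangleq P(B\mu,\hat R,x),\qquad G_K(x)\triangleq P(\mu,R,x).
\]
These are the distribution functions of $(K+1)\Gamma_{(M)}$ and $(K+1)H_{(M)}$. At rate $C_0$ and average SNR $\rho$, they give the two outage probabilities when $x=(K+1)(2^{C_0}-1)/\rho$. The beam selection gain is \textit{stochastically larger} if $F_K(x)\leq G_K(x)$ for all $x>0$.

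{\it Notation:} We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{\tr}$ for the trace norm. The variable $\xi$ is $\CN(0,1)$. Positive constants $c,C$ may change from line to line. They do not depend on $M$, $K$, or $x$ within the stated ranges. The symbol $o(\cdot)$ refers to $M\to\infty$ and is uniform over those ranges.

\section{Selection Gains in Correlated Fading Channels}
\label{sec:gain}

\subsection{Deterministic Components}

We begin with a form of the classical approximation of Toeplitz matrices by circulants \cite{gray06}.

\begin{lemma}
\label{lem:diag}
There are diagonal matrices $D$, with the same eigenvalues as $R$, such that $\|\hat R-D\|_{\tr}=o(M)$. Moreover, $M^{-1}\tr\sigma(R)\to\int\sigma(f)$ uniformly over all $1$-Lipschitz functions $\sigma$ on $[0,\infty)$.
\end{lemma}

In a correlated channel, the LOS vector enters the outage probability through an inverse covariance matrix. The next lemma shows that it then remains spread over the antennas and concentrated on a few beams.

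\begin{lemma}
\label{lem:los}
Let $f_1\geq1$ be integrable, and bounded on a neighborhood of a compact set $\Omega$. For $\omega_0\in\Omega$ and $1\leq\varphi\leq f_1$, put $y=R[\varphi]^{-1}v(\omega_0)/\sqrt M$. The following statements hold uniformly in $\omega_0$ and $\varphi$ for large $M$.
\begin{enumerate}
\item[(a)] $c\leq\|y\|\leq1$ and $\|y\|_1\geq c\sqrt M$.
\item[(b)] $\|By\|_\infty\geq c$ and $\|By\|_1=o(\sqrt M)$.
\item[(c)] For each $\eta>0$ there is $N$ such that, for large $M$, we can write $y=y'+y''$ with $\|y'\|_4^4\leq N/M$ and $\|y''\|\leq\eta$.
\end{enumerate}
\end{lemma}

\subsection{Probabilistic Analysis}

We use the following known results.
\begin{enumerate}
\item[(F1)] The function $t\mapsto\log\Pr\{|\sqrt t+\xi|^2\leq x\}$ is concave on $[0,\infty)$ \cite{fin97}, \cite[Theorem 1]{bai11}.
\item[(F2)] Anderson's inequality gives $P(\mu,R,x)\leq P(0,R,x)$ \cite{and55}.
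\item[(F3)] The Gaussian correlation inequality gives $P(0,R,x)\geq\prod_k(1-e^{-x/R_{kk}})$ \cite{roy14}.
\item[(F4)] Marginals of log-concave functions are log-concave \cite{pre73}.
\item[(F5)] Under a density proportional to $e^{-\|z\|^2-V(z)}$ with $V$ convex, every real $L$-Lipschitz function $Y$ satisfies $\log\E e^{Y-\E Y}\leq L^2/4$ and $\operatorname{Var}Y\leq L^2/2$ \cite{led01}.
\end{enumerate}

Our first step is to separate the part of the outage probability that no unitary network can change. Given $x>0$, let $Z$ have density proportional to $e^{-x|z|^2}$ on the unit disc, and define
\[
n=\frac{x}{e^x-1},\qquad u(\tau)=\tau\E|Z|^2-\log\E e^{2\sqrt\tau\re Z},\qquad \psi(z)=u(x|z|^2).
\]
Since $x\E|Z|^2=1-n$, expanding the square in the Gaussian density gives
\begin{equation}
\Pr\{|z+\xi|^2\leq x\}=(1-e^{-x})\,e^{-n|z|^2-\psi(z)}. \label{eq:scalar}
\end{equation}

\begin{lemma}
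\label{lem:u}
The function $\psi$ is nonnegative and convex. For $0<x\leq X$, with constants depending only on $X$, the number $\kappa=u''(0)$ lies in $[c,C]$ and
\[
c\min(\tau^2,\tau)\leq u(\tau)\leq C\min(\tau^2,\tau),\qquad |u(\tau)-\kappa\tau^2/2|\leq C\tau^3 .
\]
The second derivatives of $\psi$ are bounded by $Cx$, and its fourth derivatives by $Cx^2$.
\end{lemma}

For a vector $a$ and a covariance matrix $S$, put
\[
\Psi(a)=\sum_k\psi(a_k),\qquad W(a,S)=-\log\E e^{-\Psi(a+s)},\quad s\sim\CN(0,S).
\]
If $R\succeq I$, then $g$ is the sum of independent $\CN(0,R-I)$ and $\CN(0,I)$ vectors. Condition on the first, apply (\ref{eq:scalar}) to each coordinate, and complete the square. This gives
\begin{equation}
P(\mu,R,x)=\frac{(1-e^{-x})^Me^{-n\mu^*Q^{-1}\mu}}{\det Q}\;e^{-W(a,S)}, \label{eq:rep}
\end{equation}
where
\[
Q=I+n(R-I),\qquad a=Q^{-1}\mu,\qquad S=(R-I)Q^{-1}\preceq I/n .
\]
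When $(\mu,R)$ is replaced by $(B\mu,\hat R)$, the fraction in (\ref{eq:rep}) is unchanged and $(a,S)$ becomes $(Ba,BSB^*)$. Hence the comparison is decided by $W$. The next lemma estimates $W$ with errors of order $x^2$, which is the order at which the two schemes first differ.

\begin{lemma}
\label{lem:W}
Let $0<x\leq X$ and $0\preceq S,S'\preceq I/n$. With $C$ depending only on $X$,
\begin{align}
|W(a,S)-W(0,S)-\Psi(a)|&\leq Cx^2\|a\|^2, \label{eq:shift}\\
|W(0,S)-W(0,S')|&\leq Cx^2\|S-S'\|_{\tr}. \label{eq:lip}
\end{align}
\end{lemma}

We measure both schemes against selection among independent branches whose powers are the eigenvalues of $R$. Comparisons with principal axes also arise in cube slicing \cite{vaa79} and in nonlinear approximation \cite{lit18}. Put $\ell_x(r)=\log(1-e^{-x/r})$, with $\ell_x(0)=0$, and
\[
\Delta_x(R)=\log P(0,R,x)-\tr\ell_x(R).
\]
Note that $\Delta_x(R)=\Delta_{x/t}(R/t)$ for $t>0$. Let $R\vee t$ be obtained from $R$ by raising every eigenvalue below $t$ to $t$.

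\begin{lemma}
\label{lem:raise}
For every positive definite $R$ and all $x,t>0$, we have $\Delta_x(R)\geq\Delta_x(R\vee t)$.
\end{lemma}

These lemmas give a quantitative comparison in correlated Rayleigh fading.

\begin{theorem}
\label{th:ray}
Suppose that $f$ is not white.
\begin{enumerate}
\item[(a)] For each $x_1>0$ there is $\delta\in(0,1)$ such that, for all large $M$,
\[
F_0(x)<G_0((1-\delta)^2x)\quad\text{for all }x\geq x_1 .
\]
\item[(b)] If $f$ is bounded away from zero, then there is $c>0$ such that, for all large $M$,
\[
\log G_0(x)-\log F_0(x)\geq cx^2M\quad\text{for all }0<x\leq1 .
\]
\end{enumerate}
\end{theorem}

\section{Beam Selection Versus Antenna Selection}
\label{sec:versus}

\subsection{The Stochastic Order}

We can now state and prove the main result.

\begin{theorem}
\label{th:main}
Suppose that $f\geq\lambda$ for some $\lambda>0$, and that $f$ is bounded on a neighborhood of a compact set $\Omega$ of frequencies. Then there is $M_0=M_0(f,\Omega)$ such that
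\[
F_K(x)\leq G_K(x)\quad\text{for all }M\geq M_0,\ \ \omega_0\in\Omega,\ \ K\geq0,\ \ x>0 .
\]
That is, $\Gamma_{(M)}$ is stochastically larger than $H_{(M)}$. The inequality is strict if $f$ is not white.
\end{theorem}

\begin{pf}{Proof}
If $f$ is white, the result holds with $M_0=2$ by (F1) and Jensen's inequality, as shown in \cite{bai11}. Otherwise, take $\delta$ from Theorem \ref{th:ray}(a) with $x_1=1$. For large $M$, Theorem \ref{th:ray} gives $F_0(x)<G_0(x)$ for all $x>0$. We distinguish three cases, with a constant $\varepsilon>0$ to be fixed in the second.

{\it Case 1: $x\geq1$ and $K\leq\delta^2x$.} Here $\|\mu\|_\infty\leq\delta\sqrt x$, so (F2) and the triangle inequality give
\begin{equation}
F_K(x)\leq F_0(x)<G_0((1-\delta)^2x)\leq G_K(x). \label{eq:case1}
\end{equation}

{\it Case 2: $x\leq1$ and $xK\leq\varepsilon$.} Apply (\ref{eq:rep}) to $(\mu/\sqrt\lambda,R/\lambda,x/\lambda)$, so that $n$, $u$, and $\Psi$ refer to the threshold $x/\lambda$. Then $a=\sqrt{KM/\lambda}\,y$, where $y$ is as in Lemma \ref{lem:los} with $f_1=f/\lambda$ and $\varphi=1+n(f/\lambda-1)$. Put $\tau=xKM/\lambda^2$. By (\ref{eq:shift}) and Theorem \ref{th:ray}(b),
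\[
\log\frac{G_K(x)}{F_K(x)}\geq c_0x^2M+\Psi(Ba)-\Psi(a)-Cx\tau
\]
for a constant $c_0>0$. Lemmas \ref{lem:los} and \ref{lem:u} give, for $0<\eta<1$,
\begin{align*}
\Psi(Ba)&\geq u(\tau\|By\|_\infty^2)\geq c_1\min(\tau^2,\tau),\\
\Psi(a)&=\sum_ku(\tau|y_k|^2)\leq C\tau^2N/M+C\eta^2\min(\tau^2,\tau).
\end{align*}
In the second line we used $|y_k|\leq2\max(|y_k'|,|y_k''|)$. Fix $\eta$ with $C\eta^2\leq c_1/2$, which fixes $N$. Since $Cx\tau\leq\frac12c_0x^2M+C^2\tau^2/(2c_0M)$, we obtain
\[
\log\frac{G_K(x)}{F_K(x)}\geq\frac{c_0}2x^2M+\frac{c_1}2\min(\tau^2,\tau)-C_1\frac{\tau^2}M ,
\]
with constants independent of $\varepsilon$. Take $\varepsilon=c_1\lambda^2/(2C_1)$ and $M\geq2C_1/c_1$. As $\tau/M\leq\varepsilon/\lambda^2$, the right side is positive.

{\it Case 3: all remaining $(x,K)$.} Now $\sqrt{xK}\geq c(1+x)$. Put $A=R^{-1}$ and $b=A\mu$. Expanding the Gaussian density gives
\begin{equation}
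F_K(x)=F_0(x)e^{-\mu^*A\mu+\Lambda_B},\qquad G_K(x)=G_0(x)e^{-\mu^*A\mu+\Lambda_I}, \label{eq:tilt}
\end{equation}
where $\Lambda_U=\log\E[e^{2\re b^*g}\mid\|Ug\|_\infty^2\leq x]$. It suffices to show that $\Lambda_B\leq\Lambda_I$. Lemma \ref{lem:los} with $\varphi=f/\lambda$ gives $\|b\|_1\geq cM\sqrt K$ and
\begin{equation}
\Lambda_B\leq2\sqrt x\,\|Bb\|_1=o(M)\sqrt{xK}. \label{eq:LB}
\end{equation}

To bound $\Lambda_I$ from below, we move each coordinate toward the phase of $b_k$. For $0<\alpha\leq1/4$, let
\[
p_k(z)=\alpha\sqrt x\,(1-|z_k|^2/x)\,\zeta_k,\qquad\text{where }b_k=|b_k|\zeta_k,\ |\zeta_k|=1 .
\]
The map $z\mapsto z+p(z)$ sends $\{\|z\|_\infty^2\leq x\}$ into itself. It is injective there because $p$ is $2\alpha$-Lipschitz, and its real Jacobian is $J(z)=\prod_k(1-2\alpha\re(\bar z_k\zeta_k)/\sqrt x)$.

Restrict the integral defining $\Lambda_I$ to the image of this map, change variables, and apply Jensen's inequality under the conditional law of $g$. This law and $p$ are even, so the terms $\re b^*g$ and $\re g^*Ap$ have mean zero. Therefore
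\[
\Lambda_I\geq\E\big[\,2\re b^*p-p^*Ap+\log J\ \big|\ \|g\|_\infty^2\leq x\big].
\]
The conditional density of $g_k$ is circularly symmetric and, by (F4), log-concave. It is thus radially nonincreasing on the disc, so the conditional mean of $|g_k|^2$ is at most $x/2$. We also have $p^*Ap\leq\alpha^2xM/\lambda$ and $\frac12\log(J(z)J(-z))\geq-4\alpha^2M$. Hence
\[
\Lambda_I\geq\alpha\sqrt x\,\|b\|_1-\alpha^2M(x/\lambda+4)\geq M\sqrt{xK}\,(c\alpha-C\alpha^2).
\]
For a small fixed $\alpha$ and large $M$, this exceeds (\ref{eq:LB}).
\end{pf}

Taking $\Omega$ to be the whole circle gives the following statement.

\begin{corollary}
If $f$ lies between two positive constants, then there is $M_0(f)$ such that $\Gamma_{(M)}$ is stochastically larger than $H_{(M)}$ for all $M\geq M_0(f)$, all user directions, and all $K$-factors.
\end{corollary}

The stochastic order carries over to the mean of every monotone function of the SNR, such as the ergodic capacity or the bit error rate. Because $M_0$ is uniform, it also persists when the LOS amplitude and direction are random and independent of $g$.

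The corollary covers the exponential correlation model with any coefficient of modulus less than one. For another example, let $d=\lambda_c/2$ and let the scattered power density over azimuth lie between two positive constants, as in the Clarke and von Mises models. Then $f$ is bounded away from zero and is unbounded only near $\omega=\pi$. Theorem \ref{th:main} applies to every sector $|\theta|\leq\theta_{\max}<\pi/2$.

\subsection{Necessity of the Conditions}

We say that the order is \textit{reversed at high SNR} if $F_K(x)>G_K(x)$ for all sufficiently small $x>0$.

\begin{theorem}
\label{th:counter}
None of the three conditions in Theorem \ref{th:main} can be dropped.
\begin{enumerate}
\item[(a)] For every $M\geq2$ there are smooth spectra, arbitrarily close to $1$ in the uniform norm, for which the order is reversed at high SNR for $\omega_0=\omega_1$ and some $K$.
\item[(b)] There is a continuous spectrum with exactly one zero for which the order is reversed at high SNR for $K=0$ and infinitely many $M$.
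\item[(c)] There is a spectrum bounded away from zero such that, for infinitely many $M$, the order is reversed at high SNR for $\omega_0=0$ and all sufficiently large $K$.
\end{enumerate}
\end{theorem}

Part (a) also shows that $M_0$ cannot be chosen from upper and lower bounds on $f$ alone.

\section{Asymptotic Outage for Arbitrary Spectra}
\label{sec:asym}

When the angle spread is limited, or when $d<\lambda_c/2$, the spectrum can vanish on an interval. The next theorem applies to every spectrum. Recall that $\omega_0$ is a Lebesgue point of $f$ if the average of $|f-f(\omega_0)|$ over $[\omega_0-r,\omega_0+r]$ tends to zero with $r$. Almost every frequency, and every point of continuity, has this property.

\begin{theorem}
\label{th:any}
Let $f$ be any spectrum, let $\omega_0$ be a Lebesgue point of $f$, and let $L>0$. For all large $M$,
\[
F_K(x)\leq\max\{G_K(x),\,e^{-LM}\}\quad\text{for all }K\geq0,\ x>0 .
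\]
\end{theorem}

Consequently, for large $M$, the outage capacity of beam selection is at least that of antenna selection at every SNR, every $K$-factor, and every outage target in $[e^{-LM},1)$.

\section{Conclusion}
\label{sec:concl}

We extended the stochastic comparison of beam selection with antenna selection from white to correlated scattering. For large arrays it holds at all SNRs and $K$-factors when the spectrum is bounded away from zero and is bounded near the LOS direction. Removing any one of these conditions makes it false. For arbitrary spectra and almost every direction, it holds outside a superexponentially small range of outage probabilities. Our proofs do not give a numerical value of $M_0$, and finding its smallest value for specific correlation models remains open.

\appendix

\begin{pf}{Proof of Lemma \ref{lem:diag}}
Choose a trigonometric polynomial $\varphi\geq0$ with $\int|f-\varphi|\leq\varepsilon$, so that $\|R-R[\varphi]\|_{\tr}\leq\varepsilon M$. Let $D'$ be diagonal with entries $\varphi(\omega_m)$. Averaging over the $\omega_m$ integrates trigonometric polynomials of degree less than $M$ exactly. Hence $R[\varphi]$ and $B^*D'B$ differ only in a bounded number of bounded corner entries, and $\|\hat R-D'\|_{\tr}\leq\varepsilon M+O(1)$.

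The $\ell^1$ distance between the sorted eigenvalues of two Hermitian matrices is at most their trace norm distance \cite{bha97}. So some diagonal arrangement $D$ of the eigenvalues of $R$ satisfies $\|D-D'\|_{\tr}\leq\varepsilon M+O(1)$. Also, $M^{-1}\tr\sigma(D')$ is a Riemann sum for $\int\sigma(\varphi)$, with error $O(1/M)$ uniformly in $\sigma$. Both claims follow because $\varepsilon$ is arbitrary.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:los}}
Let $f_1\leq T$ on a neighborhood of $\Omega$. Write $\varphi_0=\min(\varphi,T)$, $\varphi_1=\varphi-\varphi_0$, and $v=v(\omega_0)$. The support of $\varphi_1$ is at a fixed positive distance from $\Omega$, so $|v^*v(\omega)|\leq C$ there. It follows that $v^*R[\varphi]v\leq TM+C$. By the Cauchy--Schwarz inequality, $v^*R[\varphi]^{-1}v\geq cM$, that is, $v^*y\geq c\sqrt M$. Together with $R[\varphi]\succeq I$, this proves (a).

The functions $e_m(\omega)=(Bv(\omega))_m$ are orthonormal and satisfy
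\begin{equation}
\sum_m|e_m(\omega)|^2=M,\qquad |e_m(\omega)|\leq\frac{C\sqrt M}{1+M|\omega-\omega_m|}. \label{eq:dir}
\end{equation}
With $|m-l|$ denoting cyclic distance, integration gives
\begin{equation}
|(BR[\varphi_0]B^*)_{ml}|\leq T\int|e_me_l|\leq C\,\frac{\log(2+|m-l|)}{1+|m-l|}. \label{eq:entry}
\end{equation}
Let $\Pi_N$ project onto the span of the $N$ beam vectors $v(\omega_m)$ whose frequencies are nearest to $\omega_0$. Call a bounded family of vectors $z$ \textit{localized} if $\|z-\Pi_Nz\|\to0$ as $N\to\infty$, uniformly in $M$, $\omega_0$, and $\varphi$.

By (\ref{eq:dir}), $v/\sqrt M$ is localized. Multiplication by $R[\varphi_0]$ preserves localization, since its norm is at most $T$ and the bound (\ref{eq:entry}) is square summable in each of the $N$ columns that act on $\Pi_Nz$. The series $R[\varphi_0]^{-1}=T^{-1}\sum_{i\geq0}(I-R[\varphi_0]/T)^i$ converges uniformly in norm. Hence $y_0=R[\varphi_0]^{-1}v/\sqrt M$ is localized.

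Fix $N$. For each of the $N$ nearest beams $l$ and large $M$, we have $|e_l|\leq C/\sqrt M$ on the support of $\varphi_1$. Column $l$ of $BR[\varphi_1]B^*$ is $\int Bv(\omega)\,\bar e_l\varphi_1$. Use Bessel's inequality on $\{f_1\leq T'\}$ and the triangle inequality on its complement. The norm of the column is then at most
\[
CT'/\sqrt M+C\int_{\{f_1>T'\}}f_1 .
\]
Since $T'$ is arbitrary, $\|R[\varphi_1]\Pi_N\|=o(1)$. The identity
\[
R[\varphi](y-\Pi_Ny_0)=R[\varphi_0](y_0-\Pi_Ny_0)-R[\varphi_1]\Pi_Ny_0
\]
now shows that, for each $\eta>0$, there is $N$ with $\|y-\Pi_Ny\|\leq\|y-\Pi_Ny_0\|\leq\eta$ for large $M$.

Put $y'=\Pi_Ny$. Then $\|y'\|\leq1$ and $\|y'\|_\infty^2\leq N/M$, which gives (c). Moreover, $\|By\|_1\leq\sqrt N+\eta\sqrt M$ and $\|By\|_\infty\geq(\|y\|-\eta)/\sqrt N$, which give (b).
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:u}}
We have $\E e^{2\sqrt\tau\re Z}=\sum_i\tau^i\E|Z|^{2i}/(i!)^2$. Thus $u$ is jointly smooth in $(x,\tau)\in[0,X]\times[0,\infty)$, with $u(0)=u'(0)=0$ and
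\[
\kappa=(\E|Z|^2)^2-\tfrac12\E|Z|^4=\frac n{x^2}\Big(\frac x2\coth\frac x2-1\Big).
\]
This is positive and tends to $1/12$ as $x\to0$. By (F1) and (\ref{eq:scalar}), $u$ is convex. It is therefore nonnegative and nondecreasing, and $\psi$ is convex.

For $\tau$ below a small constant, the bounds on $u$ follow from Taylor's theorem. For larger $\tau$, they follow because $u(\tau)/\tau$ is nondecreasing and at most $1$. Finally, apart from the quadratic term $x|z|^2\E|Z|^2$, the derivatives of $\psi$ of order $i$ are $-(2\sqrt x)^i$ times joint cumulants of $\re Z$ and $\operatorname{Im}Z$ under a tilted law. These are bounded because $|Z|\leq1$.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:W}}
Let $\E_*$ denote expectation under $\CN(0,S)$ reweighted by $e^{-\Psi(s)}$. This law is even, and it is the image under $S^{1/2}$ of a law as in (F5). In particular, $\E_*|s_k|^2\leq1/n\leq C$. With $Y(s)=\Psi(a+s)-\Psi(s)-\Psi(a)$, the left side of (\ref{eq:shift}) is $|\log\E_*e^{-Y}|$. By Lemma \ref{lem:u}, $Y$ is $Cx\|a\|$-Lipschitz. Hence Jensen's inequality and (F5) give
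\[
0\leq\log\E_*e^{-Y}+\E_*Y\leq Cx^2\|a\|^2 .
\]
For real $\alpha,\beta$, let
\[
q_k(\alpha,\beta)=\tfrac12\psi(\alpha a_k+\beta s_k)+\tfrac12\psi(\alpha a_k-\beta s_k)-\psi(\alpha a_k)-\psi(\beta s_k).
\]
This function is even in each variable and vanishes on both axes. Taylor's theorem in each variable gives $|q_k(1,1)|\leq\sup|\partial_\alpha^2\partial_\beta^2q_k|\leq Cx^2|a_k|^2|s_k|^2$. Since $\E_*Y=\sum_k\E_*q_k(1,1)$, we obtain (\ref{eq:shift}).

For a unit vector $e$, the heat equation and evenness in $a$ show that the derivative of $W(0,S)$ in the direction $ee^*$ equals $\partial_\zeta\partial_{\bar\zeta}W(\zeta e,S)$ at $\zeta=0$. As $\Psi(\zeta e)=O(|\zeta|^4)$, inequality (\ref{eq:shift}) bounds its modulus by $Cx^2$. Use the spectral decomposition of $S'-S$ and integrate along the segment from $S$ to $S'$ to get (\ref{eq:lip}).
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:raise}}
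The function $t\mapsto\Delta_x(R\vee t)$ is continuous and equals $\Delta_x(R)$ for small $t$. We show that its derivative is nonpositive when $t$ is not an eigenvalue of $R$. By scaling, assume $t=1$. By the heat equation, the derivative is the sum, over orthonormal eigenvectors $e$ of $R$ with eigenvalue below $1$, of
\begin{equation}
\frac{\partial_\zeta\partial_{\bar\zeta}P(\zeta e,R\vee1,x)|_{\zeta=0}}{P(0,R\vee1,x)}-\ell_x'(1). \label{eq:der}
\end{equation}
A vector $s\sim\CN(0,(R\vee1)-I)$ is orthogonal to such an $e$. Thus (\ref{eq:scalar}) gives
\[
P(\zeta e,R\vee1,x)=(1-e^{-x})^M\exp(-n|\zeta|^2)\;\E\exp\big(-n\|s\|^2-\Psi(s+\zeta e)\big).
\]
The last factor is even in $\zeta$, and it is log-concave by (F4) and the convexity of $\Psi$. It is therefore largest at $\zeta=0$, and the first term of (\ref{eq:der}) is at most $-n$. Since $\ell_x'(1)=-n$, the proof is complete.
\end{pf}

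\begin{pf}{Proof of Theorem \ref{th:ray}}
{\it Step 1: a lower bound for antenna selection.} We claim that for every $X$ there is $c>0$ such that, for large $M$,
\begin{equation}
\log G_0(x)\geq\tr\ell_x(R)+cx^2M\quad\text{for }0<x\leq X. \label{eq:ant}
\end{equation}
Let $t\geq1$ be a level to be chosen. In this step $n,\kappa,\psi,W$ refer to the threshold $x'=x/t\leq X$. Put
\[
\sigma(r)=\frac{(r/t-1)_+}{1+n(r/t-1)_+},\qquad S=\sigma(R).
\]
For scalars $0\leq s\leq1/n$, put $w(s)=-\log\E e^{-\psi(\sqrt s\xi)}$ and $\bar w(s)=\E\psi(\sqrt s\xi)$. Apply Lemma \ref{lem:raise}, then (\ref{eq:rep}) in dimensions $M$ and $1$, and then Jensen's inequality. We get
\begin{equation}
\Delta_x(R)\geq\tr w(S)-W(0,S)\geq\tr w(S)-\sum_k\bar w(S_{kk}). \label{eq:gap}
\end{equation}

By Lemma \ref{lem:u} and $\E|\xi|^4=2$, we have $\bar w(s)=\kappa(x's)^2(1+O(s))$. The same expansion holds for $w$, because
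\[
\bar w\geq w\geq\E[1-e^{-\psi}]\geq\bar w-\tfrac12\E\psi^2 .
\]
Restricting the middle expectation to $1\leq|\xi|\leq2$ also gives $w(s)\geq c(x's)^2$. The constants here depend only on $X$. Hence there are $\alpha,\beta>0$ with
\[
w(s)\geq\alpha\kappa(x's)^2,\qquad \bar w(s)\leq\beta\kappa(x's)^2\qquad\text{for }0\leq s\leq\|S\| .
\]
The ratio $\beta/\alpha$ is bounded independently of $t$, and it can be taken close to $1$ if $\|S\|$ is uniformly small.

Let $p$ be the normalized measure of $\{f>t\}$. We choose $t$ so that $0<p<\alpha/\beta$. If $f$ is essentially unbounded, any large $t$ will do. Otherwise take $t\geq1$ just below $\operatorname{ess\,sup}f$, which exceeds $1$. Then $\|S\|\leq\operatorname{ess\,sup}f/t-1$ is small, while $p$ is at most the measure of $\{f>1\}$, which is less than $1$.

With $t$ fixed, $\sigma(r)$ is a bounded Lipschitz function of $1/(1+r)$, uniformly in $x$. A Lipschitz function of Hermitian matrices is Lipschitz in the Frobenius norm \cite{bha97}. So the resolvent identity and Lemma \ref{lem:diag} give
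\[
\|S-B^*\sigma(D)B\|_F^2\leq C\|(I+\hat R)^{-1}-(I+D)^{-1}\|_F^2\leq C\|\hat R-D\|_{\tr}=o(M).
\]
Every diagonal entry of $B^*\sigma(D)B$ equals $(\tr S)/M$. By Lemma \ref{lem:diag} and the Cauchy--Schwarz inequality,
\[
\frac1M\sum_kS_{kk}^2=\Big(\int\sigma(f)\Big)^2+o(1)\leq p\int\sigma(f)^2+o(1),\qquad \frac1M\tr S^2=\int\sigma(f)^2+o(1).
\]
Therefore (\ref{eq:gap}) is at least $\kappa x'^2M[(\alpha-p\beta)\int\sigma(f)^2-o(1)]$. Since $n\leq1$, the integral has a positive lower bound independent of $x$. This proves (\ref{eq:ant}).

{\it Step 2: proof of (b).} Let $f\geq\lambda>0$. Apply (\ref{eq:rep}) with $\mu=0$ and threshold $x/\lambda$ to $\hat R/\lambda$ and $D/\lambda$, obtaining matrices $Q,S$ and $Q',S'$. The two fractions in (\ref{eq:rep}) are equal. Moreover, $S-S'=Q^{-1}(\hat R-D)Q'^{-1}/\lambda$ has trace norm $o(M)$. Since $\log P(0,D,x)=\tr\ell_x(R)$, inequality (\ref{eq:lip}) gives
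\[
\log F_0(x)=\tr\ell_x(R)+x^2o(M)\quad\text{for }0<x\leq1 .
\]
Together with (\ref{eq:ant}), this proves (b).

{\it Step 3: proof of (a).} Fix $0<\eta<1$ and add independent $\CN(0,\eta^3)$ noise to each beam. With probability $(1-e^{-x/\eta})^M$, all the added terms have modulus at most $\eta\sqrt x$. Hence
\begin{equation}
F_0(x)(1-e^{-x/\eta})^M\leq P(0,\hat R+\eta^3I,(1+\eta)^2x)\leq\prod_m(1-e^{-a_mx}), \label{eq:beam}
\end{equation}
where $a_m=(1+\eta)^2[(\hat R+\eta^3I)^{-1}]_{mm}$. For the second inequality, reveal the coordinates one at a time and use (F2) in dimension one. The variance of coordinate $m$ given the earlier ones is at least its variance given all the others, which is $(1+\eta)^2/a_m$.

By Lemma \ref{lem:diag} and the resolvent identity, the empirical distribution of the $a_m$ converges to the distribution of $(1+\eta)^2/(f+\eta^3)$. Put $\mathcal E(x)=\int\ell_x(f)$. This function is finite, continuous, and increasing, and it tends to $-\infty$ as $x\to0$. From (\ref{eq:beam}), the upper limit of $M^{-1}\log F_0(x)$ is at most $\mathcal E((1+\eta)^2x)-\log(1-e^{-x/\eta})$. Letting $\eta\to0$ gives
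\begin{equation}
M^{-1}\log F_0(x)\leq\mathcal E(x)+o(1). \label{eq:exp}
\end{equation}
By monotonicity in $x$, this holds uniformly on compact subsets of $(0,\infty)$.

Since $f>1$ on a set of positive measure, we can fix small $\eta,\gamma>0$ such that, for large $M$, at least $\gamma M$ of the $a_m$ are below $1-3\gamma$. For $x\geq X$, with $X$ a large constant, (\ref{eq:beam}) and (F3) then give
\[
\log F_0(x)\leq-\gamma Me^{-(1-3\gamma)x}+2Me^{-x}<-2Me^{-(1-2\gamma)x}\leq\log G_0((1-\gamma)^2x).
\]

It remains to treat $x_1\leq x\leq X$. As $\ell_x$ is $(2/x)$-Lipschitz, Lemma \ref{lem:diag} and (\ref{eq:ant}) give $M^{-1}\log G_0(x)\geq\mathcal E(x)+c$ on $[x_1/4,X]$ for large $M$. Choose $\delta\leq\min(\gamma,1/2)$ such that $\mathcal E(x)-\mathcal E((1-\delta)^2x)\leq c/2$ on $[x_1,X]$. Then (a) follows from (\ref{eq:exp}).
\end{pf}

\begin{pf}{Proof of Theorem \ref{th:counter}}
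Fix $M$, and put $A=R^{-1}$, $b=A\mu$, and $\chi(z)=\exp(-z^*Az+2\re b^*z)$. If $Z$ has independent entries uniform on the unit disc, then
\[
P(\mu,R,x)=x^Me^{-\mu^*A\mu}\det A\;\E\chi(\sqrt xZ).
\]
The moments of $Z$ of order at most five agree with those of the unitarily invariant law $\CN(0,I/2)$, except that $\E|Z_k|^4=1/3$ instead of $1/2$. The Taylor coefficients of $|z_k|^4$ in $\chi$ sum to $T(A,b)/4$, where
\[
T(A,b)=\sum_k\big(2A_{kk}^2-4A_{kk}|b_k|^2+|b_k|^4\big).
\]
Consequently, as $x\to0$,
\begin{equation}
\log\frac{F_K(x)}{G_K(x)}=\frac{x^2}{24}\big[T(A,b)-T(BAB^*,Bb)\big]+O(x^3). \label{eq:T}
\end{equation}
In each part we make the bracket positive.

(a) For small $\varepsilon>0$, take $f(\omega)=1+\varepsilon-\varepsilon\sum_{|k|<M}e^{jk(\omega-\omega_1)}$ and $v=v(\omega_1)$. Then $R=(1+\varepsilon)I-\varepsilon vv^*$, so $A=(1+\varepsilon)^{-1}I+\alpha vv^*/M$ with $\alpha>0$. The vector $b$ is a multiple of $v$. With $\beta=\|b\|^2$, the bracket in (\ref{eq:T}) equals $(1-1/M)(4\alpha\beta-2\alpha^2-\beta^2)$. It is positive when $K$ is chosen so that $\beta=2\alpha$.

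(b) For $K=0$ we need
\begin{equation}
\sum_kA_{kk}^2>\sum_m(BAB^*)_{mm}^2 . \label{eq:condb}
\end{equation}
This condition is invariant under scaling of $f$, so we ignore the normalization. Consider the complete metric space of continuous $f\geq0$ with $f(0)=0$, under the uniform norm. The functions with no other zero form a dense $G_\delta$ set. For each $M$, the nonzero $f$ satisfying (\ref{eq:condb}) form an open set. By Baire's theorem, it suffices to approximate any $f_0$ by functions satisfying (\ref{eq:condb}) for arbitrarily large $M$. By density, we may assume that $f_0=0$ on some interval $[-w,w]$ with $0<w<\pi$.

Let $r=\lfloor M^{1/4}\rfloor$ and $N=M-r$. The Fej\'er kernel $\Phi(\omega)=\sum_{|k|<M}(1-|k|/M)e^{jk\omega}$ takes values in $[0,M]$ and vanishes at $2\pi/M$. Put
\[
f(\omega)=f_0(\omega)+M^{-2}\Phi(N\omega+2\pi/M).
\]
Then $f(0)=0$ and $\|f-f_0\|_\infty\leq1/M$. We have $R=R[f_0]+M^{-2}(I+J)$, where the Hermitian matrix $J$ has only the entries $J_{k,k+N}$, $k\leq r$, and their conjugates. The entries $J_{k,k+N}$ are equal and have modulus $1-1/M$. Let $\Pi$ project onto the first $r$ and last $r$ coordinates. Then $R\succeq M^{-2}(I-\Pi)$, and so $(I-\Pi)A(I-\Pi)\preceq M^2I$.

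Let $q=\Pi q$ have first entries $q_k=\binom{r-1}{k-1}$ and last entries $q_{k+N}=\zeta q_k$, for $k\leq r$. Choose $|\zeta|=1$ so that $Jq=-(1-1/M)q$. We have $|q^*v(\omega)|\leq2|2\cos(\omega/2)|^{r-1}$ and $\|q\|^2\geq2\cdot4^{r-1}/r$. Thus, for large $M$,
\[
\frac{q^*Rq}{\|q\|^2}\leq M^{-3}+2r\cos^{2r-2}(w/2)\int f_0\leq2M^{-3}.
\]
Therefore $\tau=\tr(\Pi A\Pi)\geq q^*Aq/\|q\|^2\geq M^3/2$. The left side of (\ref{eq:condb}) is at least $\tau^2/(2r)$. Splitting each unit beam vector by $\Pi$ gives
\[
(BAB^*)_{mm}\leq4r\tau/M+2M^2\leq8r\tau/M .
\]
So the right side is at most $64r^2\tau^2/M$, and (\ref{eq:condb}) holds once $128r^3<M$.

(c) Let $y=A\mathbf 1$, where $\mathbf 1=v(0)$. The bracket in (\ref{eq:T}) is positive for all large $K$ if $\|y\|_4>\|By\|_4$. This condition is scale invariant and open in $L^1$. We apply Baire's theorem in the space of even integrable $f\geq1$, under the $L^1$ norm. It suffices to approximate each $f_0$ in a dense subset by functions satisfying the condition for arbitrarily large $M$.

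By the Fej\'er--Riesz theorem, we may take $f_0(\omega)=|r(e^{j\omega})|^{-2}$, where $r$ is a real polynomial with no zeros in the closed unit disc, $f_0>1$ everywhere, and $f_0(0)>4$. For a large integer $N$, put $L=N^7$, $\eta=N^{-6}$, $M=N^{15}$, and
\[
q(z)=1-\frac{1-\eta}L(z+\cdots+z^L),\qquad p=rq,\qquad f(\omega)=|p(e^{j\omega})|^{-2}.
\]
The polynomial $q$ has no zeros in the closed disc. On the circle, $|q|\leq2$, and $q\to1$ uniformly away from $\omega=0$. Hence $f\geq1$ for large $N$.

Write $1/q=\sum_{i\geq0}t_iz^i$. Then $t_0=1$ and $t_i=\frac{1-\eta}L(t_{i-1}+\cdots+t_{i-L})$, with $t_i=0$ for $i<0$. Induction gives $0\leq t_i\leq(1+1/L)^{i-1}/L$ for $1\leq i\leq L$, and then $t_i\leq e/L$ for all $i\geq1$. Since $\sum t_i=1/\eta$, we get $\int|1/q-1|^2\leq e/(L\eta)\to0$. Thus $f\to f_0$ in $L^1$.

The spectrum $f$ is autoregressive of order $m=\deg p$. Factoring the Gaussian density from the last coordinate backward gives
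\[
z^*Az=\sum_{k=1}^{M-m}\Big|\sum_ip_iz_{k+i}\Big|^2+(\text{a form in the last $m$ coordinates}).
\]
With reflection symmetry, this yields $y_k=y_{M+1-k}=p(1)(p_0+\cdots+p_{k-1})$ for $k\leq M-m$. The partial sums of the coefficients of $q$ are $\eta+(1-\eta)(1-i/L)_+$. Convolving with the coefficients of $r$, we find
\[
y/p(1)=r(1)\eta\mathbf 1+y',
\]
where $y'$ has bounded entries and at most $2m=O(L)$ nonzero ones. Moreover, the entries of $y/p(1)$ with $\deg r<k\leq L/2$ have modulus at least $|r(1)|/4$. Since $\|By'\|_4^4\leq\|By'\|_\infty^2\|y'\|^2\leq CL^3/M$, we obtain
\[
\frac{\|y\|_4}{|p(1)|}\geq cN^{7/4},\qquad\frac{\|By\|_4}{|p(1)|}\leq C\eta\sqrt M+C(L^3/M)^{1/4}\leq CN^{3/2}.
\]
The condition therefore holds for large $N$.
\end{pf}

\begin{pf}{Proof of Theorem \ref{th:any}}
We may assume that $f$ is not white. Choose $x_1$ with $\mathcal E(x_1)<-L$. By (F2) and (\ref{eq:exp}), $F_K(x)\leq e^{-LM}$ for $x\leq x_1$ and large $M$. Take $\delta$ from Theorem \ref{th:ray}(a). If $x\geq x_1$ and $K\leq\delta^2x$, then (\ref{eq:case1}) applies. It remains to consider $x\geq x_1$ and $K>\delta^2x$.

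Put $f_*=f(\omega_0)$. Summing over dyadic intervals about the Lebesgue point gives
\begin{equation}
\int\frac{M\,|f(\omega)-f_*|}{(1+M|\omega-\omega_0|)^2}\to0 . \label{eq:leb}
\end{equation}
In particular, $\mu^*R\mu=KM(f_*+o(1))$. By (\ref{eq:dir}), we also have $\sqrt x\,\|B\mu\|_1\leq CK\sqrt M\log M$.

On the beam outage event, $\re\mu^*(\mu+g)\leq\sqrt x\,\|B\mu\|_1$. For fixed $s>0$, weighting the law of $g$ by $e^{-2s\re\mu^*g}$ shifts its mean and multiplies its mass by $e^{s^2\mu^*R\mu}$. Thus (F2) gives
\begin{equation}
F_K(x)\leq F_0(x)\exp\{KM(s^2f_*-2s+o(1))\}. \label{eq:cher}
\end{equation}
If $f_*=0$, the choice $s=L/(\delta^2x_1)$ gives $F_K(x)\leq e^{-LM}$. If $f_*>0$, take $s=1/f_*$, so that the exponent is $-(1-o(1))KM/f_*$. This settles the case $K\geq K_1\triangleq2Lf_*$.

Let $K<K_1$, and fix $0<\eta<1/2$ with $2\eta\sqrt{K_1}\leq\delta\sqrt{x_1}$. Let $V(\omega)=\sum_kc_ke^{jk(\omega-\omega_0)}$ be the de la Vall\'ee Poussin kernel whose coefficients equal $1$ for $1\leq k\leq M$ and fall linearly to zero over $\lceil\eta M\rceil$ steps on each side. For large $M$,
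\[
\int|V|^2\leq(1+\eta)M,\qquad|V(\omega)|\leq\frac{C_\eta M}{(1+M|\omega-\omega_0|)^2}.
\]
Put $q=(1-\eta)\sqrt K\,V/f_*$ and $\nu=\int v(\omega)q(\omega)f(\omega)$. Replacing $f$ by $f_*$ in this integral would give $(1-\eta)\mu$. So (\ref{eq:leb}) yields
\[
\|\nu-\mu\|_\infty\leq(\eta+o(1))\sqrt K\leq\delta\sqrt x .
\]
By the Cauchy--Schwarz inequality, $|z^*\nu|^2\leq z^*Rz\int|q|^2f$ for every $z$. Using (\ref{eq:leb}) again,
\[
\nu^*R^{-1}\nu\leq\int|q|^2f\leq(1-\eta+o(1))KM/f_* .
\]
Finally, apply the second identity in (\ref{eq:tilt}) to the mean $\nu$, noting that $\Lambda_I\geq0$ by Jensen's inequality. With Theorem \ref{th:ray}(a), this gives
\[
G_K(x)\geq P(\nu,R,(1-\delta)^2x)\geq e^{-\nu^*R^{-1}\nu}G_0((1-\delta)^2x)\geq e^{-(1-\eta+o(1))KM/f_*}F_0(x).
\]
For large $M$, this exceeds the bound (\ref{eq:cher}).
\end{pf}

\end{document}
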